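\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\B}{\dot{B}}
\newcommand{\F}{\dot{F}}
\newcommand{\A}{\dot{A}}
\newcommand{\sL}{\sqrt{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathscr{H}}

\title[Characterizations without power decay]{Weighted Besov and Triebel--Lizorkin spaces associated to operators: characterizations without power decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a nonnegative self-adjoint operator $L$ with Gaussian upper bounds on a doubling metric measure space. Bui, Bui and Duong characterized the spaces $\B^{\alpha,L}_{p,q,w}$ and $\F^{\alpha,L}_{p,q,w}$, $w\in A_\infty$, in terms of $\varphi(t\sL)f$ for Schwartz functions $\varphi$. We prove the norm equivalence, in the same range of indices and weights, for every nonzero $\varphi$ whose dyadic H\"older norms are summable with an explicit exponent. This exponent is best possible for all $p$ and $q$. For $1\le q\le2$ and all $0<p<\infty$, the Triebel--Lizorkin norm is dominated by the square function of every Borel function $\varphi(\xi)=O(\xi^\alpha)$ which is not zero almost everywhere. As an application, we characterize the weighted Hardy spaces by the imaginary powers $L^{i\tau}$, with $\tau$ in any bounded set of positive measure.
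\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,d)$ be a metric space carrying a Borel measure $\mu$ with $\mu(X)=\infty$. We suppose that the volumes $V(x,r)=\mu(B(x,r))$ are positive and finite and that, for some $n>0$,
\begin{equation}\label{doubling}
V(x,\lambda r)\le C\lambda^nV(x,r),\qquad x\in X,\ r>0,\ \lambda\ge1.
\end{equation}
Let $L$ be a nonnegative self-adjoint operator on $L^2(X)$ whose heat kernel obeys
\begin{equation}\tag{GE}\label{GE}
|p_t(x,y)|\le\frac{C}{V(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{ct}\Big),\qquad x,y\in X,\ t>0.
\end{equation}
Since $\mu(X)=\infty$, this bound makes $L$ injective.

In this setting H.-Q.~Bui, T.~A.~Bui and X.~T.~Duong \cite{BBD} constructed the spaces $\B^{\alpha,L}_{p,q,w}$ and $\F^{\alpha,L}_{p,q,w}$ for $w\in A_\infty$. We ask which functions $\varphi$ on $(0,\infty)$ satisfy
\begin{equation}\label{question}
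\|f\|_{\F^{\alpha,L}_{p,q,w}}\sim\Big\|\Big(\int_0^\infty\big[t^{-\alpha}|\varphi(t\sL)f|\big]^q\frac{dt}t\Big)^{1/q}\Big\|_{p,w},
\end{equation}
and the same for Besov spaces. We call ``$\gtrsim$'' in \eqref{question} the \emph{upper estimate} for the square function, and ``$\lesssim$'' the \emph{lower estimate}. The closest earlier results are the following.
\begin{enumerate}[(i)]
\item On $\R^n$, Schwartz kernels were treated by Bui, Paluszy\'nski and Taibleson \cite{BPT}, using ideas of Peetre \cite{P} and of Str\"omberg and Torchinsky \cite{ST}; see also \cite{U,ABH}. Triebel \cite[Section 2.4]{Tr} allows more general symbols, subject to a power decay at infinity which depends on $p$ and $q$.

\item Also on $\R^n$, Bui and Candy \cite{BC} studied kernels outside the Schwartz class. They obtain a lower estimate without decay of the symbol when each convolution is replaced by its radial maximal function. For the convolutions themselves they assume decay. Sato \cite{S} proved the weighted lower estimate for $\alpha=0$ when the symbol has $N+[n/2]+1$ derivatives and decays like $|\xi|^{-N-1-\epsilon}$, where $N>\max\{n/p,n/q\}$.

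\item For operators, Kerkyacharian and Petrushev \cite{KP} gave heat kernel characterizations in the Banach range. Theorem 3.6 of \cite{BBD} covers all indices and all $A_\infty$ weights, for nondegenerate even Schwartz functions $\varphi$ vanishing to order $2m>\alpha$ at the origin. Hong and Hu \cite{HH} proved the heat kernel version for inhomogeneous spaces.

\item Symbols of limited smoothness are used in the Littlewood--Paley theory of Kriegler and Weis \cite{KW} and in the maximal estimates of Deleaval and Kriegler \cite{DK}, both in Banach spaces. They also appear in the multiplier theorem of Bui and Duong \cite{BD}.
\end{enumerate}

For small $p$, the general criteria for \eqref{question} known to us require $\xi^{-\alpha}\varphi(\xi)$ to decay at infinity like a power of order about $n/p$. The purpose of this paper is to remove that requirement and to find the condition which replaces it.

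The idea is to avoid the Peetre maximal function of $\varphi(t\sL)f$. By a theorem of Newman \cite{N}, the translates of a nonzero integrable function are always complete on a half-line. A variant of this fact writes a suitable finite combination of dilates of $\varphi$ as $m+\zeta$, where $\zeta$ is small, $m=1$ on $[1/2,2]$ and $m=0$ on $[4,\infty)$. We have no control of $m$ below $1/2$. None is needed, because Peetre's inequality uses only an upper bound for the spectrum. The error $\zeta$ is then absorbed in weighted $L^2$ spaces.

The results are arranged as follows.

$\bullet$ Section 2 collects weighted estimates and proves the approximation by dilates.

$\bullet$ Section 3 contains the two main results. Theorem \ref{main} gives \eqref{question} and its Besov analogue for \emph{every} $\varphi\not\equiv0$ such that
\[
\sum_{j\in\Z}\big(2^{-j\alpha}\|\varphi(2^j\cdot)\|_{C^s[1/8,8]}\big)^\theta<\infty .
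\]
Here $s>\max\{n/2,n/q,nq_w/p\}$, $q_w=\inf\{P:w\in A_P\}$, and
\begin{equation}\label{theta}
\theta=\begin{cases}
\min\{2,p,q\}&\text{for }\B^{\alpha,L}_{p,q,w},\ p<\infty,\\
\min\{1,q\}&\text{for }\B^{\alpha,L}_{\infty,q,w},\\
\min\{2,q\}&\text{for }\F^{\alpha,L}_{p,q,w},\ q<\infty,\\
1&\text{for }\F^{\alpha,L}_{p,\infty,w}.
\end{cases}
\end{equation}
Theorem \ref{rough} shows that for $1\le q\le2$ the lower estimate in \eqref{question} needs neither smoothness nor summability.

$\bullet$ Section 4 proves that each exponent in \eqref{theta} is optimal.

$\bullet$ Section 5 gives applications to imaginary powers of $L$ and to rough radial kernels on $\R^n$.

To our knowledge, both theorems are new already for $L=-\Delta$, $w\equiv1$ and $p<1$. The Schwartz function theorem of \cite{BBD} has two further features which cannot be kept for slowly decaying $\varphi$. Its upper estimate holds for the Peetre maximal function, and this is false in our class (Remark \ref{rem-sharp}). Its lower estimate applies to all distributions, for which our $\varphi(t\sL)f$ need not be a function. We do not claim that the bound on $s$ is optimal, and we do not treat $\F^{\alpha,L}_{\infty,q,w}$.

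The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $f$, $t$ and $x$, and $a\sim b$ means $a\lesssim b\lesssim a$.

\section{Preliminaries, weighted estimates and approximation by dilates}

\subsection{Muckenhoupt weights and extrapolation}
We write $\|\cdot\|_{p,w}$ for the quasi-norm of $L^p_w=L^p(w\,d\mu)$. Let $\M$ be the Hardy--Littlewood maximal operator and $\M_rg=(\M|g|^r)^{1/r}$. For $1<P<\infty$ put
\[
[W]_{A_P}=\sup_B\frac{W(B)}{\mu(B)}\Big(\frac1{\mu(B)}\int_BW^{1-P'}d\mu\Big)^{P-1}.
\]
If $W\in A_P$, then $\M$ is bounded on $L^P_W$, $W(\lambda B)\lesssim\lambda^{nP}W(B)$ for $\lambda\ge1$, and $W$ satisfies a reverse H\"older inequality; see \cite{ST}. The constants and the reverse H\"older exponent depend on $W$ only through an upper bound for $[W]_{A_P}$. The definition also gives
\begin{equation}\label{trunc}
[\min\{W,N\}]_{A_P}\le2^P[W]_{A_P},\qquad N>0.
\end{equation}

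For a measurable function $F$ on $X\times(0,\infty)$ we write $F(t)=F(\cdot,t)$. Let $0<q\le\infty$. We set
\[
\|F\|_Y=\Big(\int_0^\infty\|F(t)\|_{p,w}^q\frac{dt}t\Big)^{1/q}\quad\text{or}\quad
\|F\|_Y=\Big\|\Big(\int_0^\infty|F(t)|^q\frac{dt}t\Big)^{1/q}\Big\|_{p,w}
\]
in the Besov case ($0<p\le\infty$) and in the Triebel--Lizorkin case ($0<p<\infty$), respectively. Suprema in $t$ are essential suprema. The \emph{endpoint cases} are the Besov case with $p=\infty$ and the Triebel--Lizorkin case with $q=\infty$.

The next lemma is Rubio de Francia's extrapolation theorem. We recall the proof from \cite{CMP}, since it matters here that only weights of bounded characteristic are used.

\begin{lem}\label{extra}
Let $0<r<p<\infty$ and $w\in A_{p/r}$.
\begin{enumerate}[{\rm(a)}]
\item Let $r<p_0<\infty$. There is $\Lambda\ge1$, depending on $w$ only through an upper bound for $[w]_{A_{p/r}}$, with the following property. If $\|F\|_{p_0,W}\le\|H\|_{p_0,W}$ whenever $[W]_{A_{p_0/r}}\le\Lambda$, then $\|F\|_{p,w}\le4^{1/r}\|H\|_{p,w}$.
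\item Let $r<2$, and in the Triebel--Lizorkin case let $r<q<\infty$. There is $\Lambda\ge1$ with the following property. If, for almost every $t$, we have $\|F(t)\|_{2,W}\le\|H(t)\|_{2,W}$ for all $W$ with $[W]_{A_{2/r}}\le\Lambda$, then $\|F\|_Y\le16^{1/r}\|H\|_Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) After taking $r$-th powers we may assume that $r=1$, $F,H\ge0$ and $\|H\|_{p,w}=1$. Let $h\ge0$ with $\|h\|_{p',w}=1$. The operator $\mathcal Nh=\M(hw)/w$ is bounded on $L^{p'}_w$. Put
\[
h_1=\sum_{k\ge0}\frac{\M^kH}{(2\|\M\|_{L^p_w})^k},\qquad h_2=\sum_{k\ge0}\frac{\mathcal N^kh}{(2\|\mathcal N\|_{L^{p'}_w})^k}.
\]
Then $h_1\ge H$, $h_2\ge h$ and $\int h_1h_2w\le4$. Both $h_1$ and $h_2w$ are $A_1$ weights with controlled constants, so $W=h_1^{1-p_0}h_2w$ satisfies $[W]_{A_{p_0}}\le\Lambda$ for a suitable $\Lambda$. Since $\|H\|_{p_0,W}^{p_0}\le\int h_1h_2w$, H\"older's inequality gives
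\[
\int Fhw\le\|F\|_{p_0,W}\Big(\int h_1h_2w\Big)^{1/p_0'}\le\int h_1h_2w\le4.
\]

(b) In the Besov case apply (a) for each $t$. In the other case let $\Lambda'$ be given by (a) with $p_0=q$. If $\Lambda$ is large, (a) yields $\|F(t)\|_{q,W}\le4^{1/r}\|H(t)\|_{q,W}$ whenever $[W]_{A_{q/r}}\le\Lambda'$. Integrate the $q$-th powers against $dt/t$ and apply (a) with $p_0=q$.
\end{proof}

\subsection{Kernel estimates and maximal function estimates}
We fix three smooth nonnegative functions. The first, $\psi$, is supported in $[1/2,2]$ and satisfies $\sum_j\psi(2^{-j}\xi)=1$ for $\xi>0$. The second, $\tilde\psi$, is supported in $[1/4,4]$ and equals $1$ on $[1/2,2]$. The third, $\Phi$, is even, compactly supported and equals $1$ on $[-4,4]$. We use the following known consequences of \eqref{doubling} and \eqref{GE}.

If $G$ is an even Schwartz function, then for every $N$ \cite[Lemma 2.6]{BBD}
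\begin{equation}\label{K1}
|K_{G(t\sL)}(x,y)|\le\frac{C_{G,N}}{\max\{V(x,t),V(y,t)\}}\Big(1+\frac{d(x,y)}t\Big)^{-N}.
\end{equation}
Such operators therefore act on functions of polynomial growth. Let $\mathcal S'_\infty$ be the space of distributions of \cite[Section 2.3]{BBD}. If $f\in\mathcal S_\infty'$ and $m\in C_c^\infty(0,\infty)$, then $m(t\sL)f$ is a function of polynomial growth \cite[Lemma 2.9]{BBD}, and $G(t\sL)m(t\sL)f=(Gm)(t\sL)f$.

If $G$ is supported in $[1/4,4]$ and $\sigma>\lambda>0$, then \cite[Lemma 4.3]{DOS}
\begin{equation}\label{K2}
\int_X|K_{G(t\sL)}(x,y)|^2\Big(1+\frac{d(x,y)}t\Big)^{2\lambda}d\mu(y)\lesssim\frac{\|G\|_{C^\sigma}^2}{V(x,t)},
\end{equation}
where $C^\sigma$ is the H\"older space. Finally, the multiplier theorem \cite[Theorem 3.1]{DOS} and Khintchine's inequality give
\begin{equation}\label{K3}
\Big\|\Big(\sum_j|\tilde\psi(2^{-j}t\sL)h|^2\Big)^{1/2}\Big\|_\gamma\lesssim\|h\|_\gamma,\qquad1<\gamma<\infty.
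\end{equation}

Part (a) below is Peetre's inequality, proved as in \cite{ST,BBD}. No lower bound for the spectrum of $g$ is assumed.

\begin{lem}\label{peetre}
Let $0<r<2$ and $\sigma>\lambda>n/r$. Let $g$ have polynomial growth and satisfy $g=\Phi(t\sL)g$. Then, with constants independent of $g$, $t$ and $G$,
\begin{enumerate}[{\rm(a)}]
\item $g^*_\lambda(x):=\sup_y|g(y)|(1+d(x,y)/t)^{-\lambda}\lesssim\M_rg(x)$;
\item $|G(t\sL)g|\lesssim\|G\|_{C^\sigma}\M_rg$ for all smooth $G$ supported in $[1/4,4]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $D(x,y)=1+d(x,y)/t$ and
\[
I_\lambda(x)=\int_X\frac{|g(z)|^r}{V(z,t)D(x,z)^{\lambda r}}\,d\mu(z).
\]
Summing over annuli gives $I_\lambda\lesssim(\M_rg)^r$, because $\lambda r>n$. Also $I_\lambda(y)\le D(x,y)^{\lambda r}I_\lambda(x)$. It suffices to prove $(g^*_\lambda)^r\lesssim I_\lambda$.

For $r\ge1$, \eqref{K1} and H\"older's inequality give $|g(y)|^r\lesssim I_\lambda(y)$, which is enough. For $r<1$, \eqref{K1} gives
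\[
g^*_\lambda(x)\lesssim\int_X\frac{|g(z)|}{V(z,t)D(x,z)^{\lambda}}\,d\mu(z)\le g^*_\lambda(x)^{1-r}I_\lambda(x).
\]
So the claim holds whenever $g^*_\lambda(x)<\infty$. In particular it holds everywhere with some large $\lambda_0\ge\lambda$ in place of $\lambda$. Hence
\[
|g(y)|^r\le C_{\lambda_0}I_{\lambda_0}(y)\le C_{\lambda_0}D(x,y)^{\lambda r}I_\lambda(x).
\]
Thus $g^*_\lambda(x)$ is finite as soon as $I_\lambda(x)$ is, and (a) follows.

(b) By the Cauchy--Schwarz inequality, \eqref{K2} and (a),
\[
|G(t\sL)g(x)|^2\lesssim\|G\|^2_{C^\sigma}\frac{g^*_\lambda(x)^{2-r}}{V(x,t)}\int_X\frac{|g(y)|^r}{D(x,y)^{\lambda r}}d\mu(y)\lesssim\|G\|_{C^\sigma}^2\M_rg(x)^2.\qedhere
\]
\end{proof}

\subsection{A weighted square function estimate}
One half of the Littlewood--Paley inequality holds for all $A_\infty$ weights. We prove the form that we need by a stopping time argument in the manner of Coifman, Meyer and Stein \cite{CMS}.

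\begin{lem}\label{square}
Let $0<r<2$, $t>0$ and $[W]_{A_{2/r}}\le\Lambda$. Let $g_j$, $j\in\Z$, be functions of polynomial growth, all but finitely many equal to zero, with $g_j=\tilde\psi(2^{-j}t\sL)g_j$. Then
\[
\Big\|\sum_jg_j\Big\|_{2,W}^2\le C_\Lambda\sum_j\|g_j\|_{2,W}^2.
\]
\end{lem}

\begin{proof}
After shifting the index we may take $1\le t<2$. Christ's construction \cite{C}, with generations repeated if necessary, gives nested partitions $\mathcal D_j$ of $X$ up to a null set. Each $Q\in\mathcal D_j$ lies in a ball $B_Q$ of radius $C2^{-j}$ and contains a ball of radius $c2^{-j}$. Let $Q_j(x)$ be the cube of $\mathcal D_j$ containing $x$, and put
\[
S_j(x)=\Big(\sum_{i\le j}\sup_{Q_i(x)}|g_i|^2\Big)^{1/2},\qquad S=\sup_jS_j.
\]
By Lemma \ref{peetre}(a), $S^2\lesssim\sum_j(\M_rg_j)^2$, and $\M_r$ is bounded on $L^2_W$. By Lemma \ref{extra}(a), used with $\min\{r,1/2\}$ in place of $r$, it is therefore enough to show that
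\begin{equation}\label{L1}
\Big\|\sum_jg_j\Big\|_{1,v}\lesssim\|S\|_{1,v}
\end{equation}
for $v\in A_P$, $1<P<\infty$, with a constant controlled by $P$ and $[v]_{A_P}$.

Let $|h|\le1$ have bounded support, and put $h_j=\tilde\psi(2^{-j}t\sL)(hv)$. Then $\int g_j\overline{hv}=\int g_j\overline{h_j}$. For $l\in\Z$ let $\mathcal Q_l$ be the set of pairs $(Q,i)$ such that $Q\in\mathcal D_i$ and $S_{i-1}\le2^l<S_i$ on $Q$. These cubes partition $\{S>2^l\}$. At each point $x$, group the indices $j$ according to the condition $2^l<S_j(x)\le2^{l+1}$. Within a group, $\sum|g_j(x)|^2\le4^{l+1}$. Hence
\begin{equation}\label{stop}
\sum_j\int_X|g_jh_j|\,d\mu\le\sum_l2^{l+1}\sum_{(Q,i)\in\mathcal Q_l}\int_Q\Big(\sum_{j\ge i}|h_j|^2\Big)^{1/2}d\mu.
\end{equation}

We claim that the last integral is at most $Cv(Q)$. Let $\gamma>1$ be a reverse H\"older exponent of $v$. By \eqref{K3}, the part of $hv$ on $2B_Q$ contributes at most
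\[
C\mu(Q)^{1/\gamma'}\|v\chi_{2B_Q}\|_\gamma\lesssim v(Q).
\]
By \eqref{K1} with $N$ large, the remaining part contributes to $|h_j|$ on $Q$ at most
\[
C\sum_{k\ge1}2^{-(N-n)(j-i)}2^{-Nk}\frac{v(2^{k+1}B_Q)}{\mu(Q)}\lesssim2^{i-j}\frac{v(Q)}{\mu(Q)}.
\]
This proves the claim. Now \eqref{stop} is bounded by $C\sum_l2^lv(\{S>2^l\})\lesssim\|S\|_{1,v}$. Taking the supremum over $h$ gives \eqref{L1}.
\end{proof}

\subsection{Approximation by dilates}
For $s,\theta>0$ and $\alpha\in\R$, let $\HH^s_{\alpha,\theta}$ be the class of functions $G$ on $(0,\infty)$ with
\[
\|G\|_{s,\alpha,\theta}=\Big(\sum_{j\in\Z}\big[2^{-j\alpha}\|G(2^j\cdot)\|_{C^s[1/8,8]}\big]^\theta\Big)^{1/\theta}<\infty.
\]
It is invariant under the dilations $G\mapsto G(\lambda\,\cdot)$. Fix $\rho_0\in C_c^\infty(-1/2,1/2)$ with integral $1$, and define
\begin{equation}\label{GN}
G_N(\xi)=\sum_{|j|\le N}\psi(2^{-j}\xi)\int_\R G(e^{-y/N}\xi)\rho_0(y)\,dy,\qquad N\ge1.
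\end{equation}
Then $G_N\in C_c^\infty(0,\infty)$. If $G\in\HH^s_{\alpha,\theta}$ and $0<\sigma<s$, dominated convergence in $j$ shows that $\|G-G_N\|_{\sigma,\alpha,\theta}\to0$. Moreover, uniformly in $j$ and $N$,
\begin{equation}\label{GNb}
\|G_N(2^j\cdot)\|_{C^\sigma[1/4,4]}\lesssim\|G(2^j\cdot)\|_{C^\sigma[1/8,8]}.
\end{equation}

We shall use two classical facts. The first is Wiener's lemma: if $\nu$ is a finite measure on $\R$ and $\hat\nu$ has no zeros on an open interval $I$, then every $k$ with $\hat k\in C_c^\infty(I)$ has the form $\eta*\nu$ with $\eta\in L^1(\R)$. The second is the uniqueness theorem of F.~and M.~Riesz: if $c\in L^2(\R)$ vanishes on a half-line and $\hat c$ vanishes on a set of positive measure, then $c=0$.

The following lemma is the form of Newman's theorem \cite{N} which we need.

\begin{lem}\label{approx}
Let $\kappa\in\{1,2\}$, $0<\sigma<s$ and $\alpha,\beta\in\R$. Let $\varphi\in\HH^s_{\alpha,\kappa}\cap\HH^s_{\beta,\kappa}$, $\varphi\not\equiv0$. For every $\epsilon>0$ there are a finite linear combination $\Theta$ of dilates of $\varphi$ and a function $m\in C_c^\infty(0,4)$, equal to $1$ on $[1/2,2]$, such that
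\[
\|\Theta-m\|_{\sigma,\alpha,\kappa}+\|\Theta-m\|_{\sigma,\beta,\kappa}<\epsilon.
\]
\end{lem}

\begin{proof}
By symmetry we may assume $\beta\le\alpha$.

\medskip\noindent\textbf{Step 1:} We treat the exponent $\beta$ alone. The substitution $g(y)=2^{-\beta y}G(2^y)$ turns $\|G\|_{\sigma,\beta,\kappa}$ into a norm equivalent to
\[
\|g\|_{\mathcal E}=\Big(\sum_j\|g\|_{C^\sigma[j-3,j+3]}^\kappa\Big)^{1/\kappa}.
\]
Let $\mathcal E$ be the closure of $C_c^\infty(\R)$ in this norm. Translations are uniformly bounded and strongly continuous on $\mathcal E$, and $\phi(y)=2^{-\beta y}\varphi(2^y)$ belongs to $\mathcal E\subset L^\kappa(\R)$. We claim that the translates of $\phi$, together with $C_c^\infty(-\infty,-1)$, span a dense subspace of $\mathcal E$.

Let $\ell\in\mathcal E^*$ annihilate this subspace, let $\rho\in C_c^\infty(\R)$, and put $c(y)=\ell(\rho(\cdot-y))$. This function is continuous and vanishes on a left half-line. For $g\in C_c(\R)$ we have $\ell(\rho*g)=\int cg$ and $\|\rho*g\|_{\mathcal E}\lesssim\|g\|_\kappa$. So $c\in L^{\kappa'}$, and the identity extends to $g\in L^\kappa$. If $g$ is a translate of $\phi$, then $\rho*g$ lies in the closed span of the translates of $\phi$. Therefore
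\[
c*\check\phi=0,\qquad\text{where }\check\phi(y)=\phi(-y).
\]

If $\kappa=2$, then $\hat c$ vanishes on a set of positive measure, and so $c=0$. If $\kappa=1$, Wiener's lemma shows that the distribution $\hat c$ vanishes on an open interval. Take a Schwartz function $h\ne0$ with $\hat h$ supported very near the origin. Then $hc\in L^2$ vanishes on a half-line and its Fourier transform vanishes on an interval, so $hc=0$. As $h$ is real analytic, again $c=0$. In both cases $\ell(\rho)=c(0)=0$. Thus $\ell=0$, and the claim follows from the Hahn--Banach theorem.

Apply the claim to a function which corresponds to an element of $C_c^\infty(0,4)$ equal to $1$ on $[1/2,2]$. We obtain $\Theta$ and $m_0\in C_c^\infty(0,4)$, with $m_0=1$ on $[1/2,2]$, such that $G=\Theta-m_0$ has arbitrarily small norm $\|G\|_{\sigma,\beta,\kappa}$.

\medskip\noindent\textbf{Step 2:} Fix a smooth $\chi$ equal to $1$ on $(0,1/4]$ and to $0$ on $[1/2,\infty)$. Put $m=m_0+\chi G_N$. Then
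\[
\Theta-m=(1-\chi)G+\chi(G-G_N).
\]
The first term vanishes on $(0,1/4]$. Since $\beta\le\alpha$, both of its norms are at most $C\|G\|_{\sigma,\beta,\kappa}$. The second term tends to zero in both norms as $N\to\infty$.
\end{proof}

The error in Lemma \ref{approx} will be small in $\ell^2$ but merely finite in $\ell^\theta$. The next lemma handles this difference. It is a special case of \.Zelazko's extension \cite{Z} of Wiener's theorem.

\begin{lem}\label{neumann}
Let $0<\gamma\le1$, and let $a\in\ell^\gamma(\Z)$ be nonnegative with $\|a\|_1\le1/2$. Then $\omega=\sum_{k\ge0}a^{*k}$ belongs to $\ell^\gamma(\Z)$, $\omega_0\ge1$ and $\omega*a\le\omega$.
\end{lem}

\begin{proof}
Only the first assertion needs proof. Write $a=a'+a''$, where $a'=a\chi_{[-J,J]}$ and $\|a''\|_\gamma\le1/4$. For $i\le k$ the sequence $(a')^{*i}$ is bounded by $2^{-i}$ and has at most $2Jk+1$ nonzero terms. Since $\|\cdot\|_\gamma^\gamma$ is subadditive and submultiplicative,
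\[
\|a^{*k}\|_\gamma^\gamma\le(2Jk+1)\sum_{i=0}^k\Big[\binom ki2^{-i}4^{i-k}\Big]^\gamma\le(2Jk+1)(k+1)\Big(\frac34\Big)^{k\gamma}.
\]
This is summable in $k$.
\end{proof}

\section{Continuous characterizations of Besov and Triebel--Lizorkin spaces}

Let $\A$ stand for $\B^{\alpha,L}_{p,q,w}$ or $\F^{\alpha,L}_{p,q,w}$, and let $Y$ be the corresponding space from Section 2.1. We write
\[
T_Gf(t)=t^{-\alpha}G(t\sL)f.
\]
By \cite[Theorem 3.5]{BBD}, we have $\|f\|_{\A}\sim\|T_\psi f\|_Y$ for all $f\in\mathcal S'_\infty$. The reader may take this as the definition of $\A$. From now on $\theta$ is given by \eqref{theta}.

\subsection{Characterizations by functions in $\HH^s_{\alpha,\theta}$}
If $f\in D(L^{\beta/2})$ and $\xi^{-\beta}G(\xi)$ is bounded, then $T_Gf$ is given by the spectral theorem. For $f\in\A$ and $G\in\HH^s_{\alpha,\theta}$ it is defined as the limit in $Y$ of $T_{G_N}f$; see Proposition \ref{upper}.

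\begin{thm}\label{main}
Let $w\in A_\infty$, $\alpha\in\R$ and $0<q\le\infty$. Let $\varphi\in\HH^s_{\alpha,\theta}$, with $\theta$ as in \eqref{theta}, and assume $\varphi\not\equiv0$.
\begin{enumerate}[{\rm(a)}]
\item If $0<p\le\infty$ and $s>\max\{n/2,nq_w/p\}$, then for all $f\in\B^{\alpha,L}_{p,q,w}$,
\[
\|f\|_{\B^{\alpha,L}_{p,q,w}}\sim\Big(\int_0^\infty\big[t^{-\alpha}\|\varphi(t\sL)f\|_{p,w}\big]^q\frac{dt}t\Big)^{1/q}.
\]
\item If $0<p<\infty$ and $s>\max\{n/2,n/q,nq_w/p\}$, then for all $f\in\F^{\alpha,L}_{p,q,w}$,
\[
\|f\|_{\F^{\alpha,L}_{p,q,w}}\sim\Big\|\Big(\int_0^\infty\big[t^{-\alpha}|\varphi(t\sL)f|\big]^q\frac{dt}t\Big)^{1/q}\Big\|_{p,w}.
\]
\end{enumerate}
Moreover, let $\beta$ be any real number with $\varphi\in\HH^s_{\beta,\theta}$, for instance $\beta=\alpha$. Then these equivalences also hold for all $f\in D(L^{\beta/2})$. In particular, such an $f$ belongs to the space if and only if the right-hand side is finite.
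\end{thm}

For the proof, fix $r$ and $\sigma$ with $0<r<\min\{2,p/q_w\}$ and $n/r<\sigma<s$. In the Triebel--Lizorkin case we also require $r<q$. Then $w\in A_{p/r}$ when $p<\infty$. Put
\[
u=T_\psi f,\qquad b_j(G)=2^{-j\alpha}\|G(2^j\cdot)\|_{C^\sigma[1/8,8]}.
\]
For a nonnegative sequence $\omega$ define
\[
R_\omega F(t)=\Big(\sum_j\omega_j|F(2^{-j}t)|^2\Big)^{1/2}.
\]
Since $\theta\le2$, we have $R_\omega F(t)^\theta\le\sum_j\omega_j^{\theta/2}|F(2^{-j}t)|^\theta$. Apply Minkowski's inequality in $L^{q/\theta}(dt/t;L^{p/\theta}_w)$ in the Besov case, and in $L^{q/\theta}(dt/t)$ for each $x$ in the Triebel--Lizorkin case. This gives
\begin{equation}\label{young}
\|R_\omega F\|_Y\le\Big(\sum_j\omega_j^{\theta/2}\Big)^{1/\theta}\|F\|_Y.
\end{equation}

We first dispose of the upper estimate.

\begin{prop}\label{upper}
Let $G\in\HH^s_{\alpha,\theta}$ and $f\in\A$. Then $T_{G_N}f$ converges in $Y$, and its limit satisfies
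\begin{equation}\label{U0}
\|T_Gf\|_Y\lesssim\|G\|_{\sigma,\alpha,\theta}\|f\|_{\A}.
\end{equation}
Furthermore, for almost every $t$ we have
\begin{align}
|T_Gf(t)|&\le C\sum_jb_j(G)\,\M_r[u(2^{-j}t)]\quad\text{a.e. on }X,\label{U1}\\
\|T_Gf(t)\|_{2,W}^2&\le C_\Lambda\sum_jb_j(G)^2\|u(2^{-j}t)\|_{2,W}^2\quad\text{whenever }[W]_{A_{2/r}}\le\Lambda,\label{U2}
\end{align}
with constants independent of $G$. The estimates \eqref{U1} and \eqref{U2} also hold when $G\in\HH^s_{\beta,\theta}$ and $f\in D(L^{\beta/2})$. The two definitions of $T_Gf$ agree when both apply.
\end{prop}

\begin{proof}
Suppose first that $G\in C_c^\infty(0,\infty)$ and $f\in\mathcal S'_\infty$. Then $T_Gf(t)$ is the finite sum of the functions
\[
g_j=t^{-\alpha}G(t\sL)\psi(2^{-j}t\sL)f=2^{-j\alpha}\big[G(2^j\cdot)\tilde\psi\big](2^{-j}t\sL)\,u(2^{-j}t).
\]
Lemma \ref{peetre}(b) gives
\[
|g_j|\lesssim2^{-j\alpha}\|G(2^j\cdot)\|_{C^\sigma[1/4,4]}\,\M_r[u(2^{-j}t)].
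\]
This proves \eqref{U1}. Together with Lemma \ref{square} and the boundedness of $\M_r$ on $L^2_W$, it proves \eqref{U2}. Both hold here with the H\"older norms taken over $[1/4,4]$ only.

Outside the endpoint cases, \eqref{U0} follows from \eqref{U2}, Lemma \ref{extra}(b) and \eqref{young}. In the endpoint cases it follows from \eqref{U1}, which yields
\[
\|T_Gf(t)\|_\infty\lesssim\sum_jb_j(G)\|u(2^{-j}t)\|_\infty,\qquad
\sup_t|T_Gf(t)|\lesssim\sum_jb_j(G)\,\M_r\big[\sup_t|u(t)|\big].
\]

Now let $G\in\HH^s_{\alpha,\theta}$ and $f\in\A$. By the smooth case, $T_{G_N}f$ is a Cauchy sequence in $Y$. Its limit satisfies \eqref{U0}, and it is the same for every sequence in $C_c^\infty(0,\infty)$ which tends to $G$ in $\|\cdot\|_{\sigma,\alpha,\theta}$. If instead $G\in\HH^s_{\beta,\theta}$ and $f\in D(L^{\beta/2})$, then $\xi^{-\beta}G_N\to\xi^{-\beta}G$ uniformly. Hence $T_{G_N}f(t)\to T_Gf(t)$ in $L^2$, locally uniformly in $t$.

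In either situation a subsequence converges almost everywhere on $X\times(0,\infty)$. So the definitions agree, and \eqref{U1} and \eqref{U2} follow from \eqref{GNb} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove $\|u\|_Y\lesssim\|T_\varphi f\|_Y$. When $f\in\A$ we take $\beta=\alpha$.

\medskip\noindent\textbf{Step 1:} We reduce to a function with bounded spectrum. Let $\kappa=1$ in the endpoint cases and $\kappa=2$ otherwise, so that $\theta\le\kappa$. Take $\Theta$ and $m$ from Lemma \ref{approx}, with $\epsilon$ to be chosen independently of $f$. The error $\zeta=\Theta-m$ belongs to $\HH^s_{\alpha,\theta}\cap\HH^s_{\beta,\theta}$, and
\begin{equation}\label{small}
\sum_jb_j(\zeta)^\kappa\le\epsilon^\kappa,\qquad\sum_j\big[2^{j(\alpha-\beta)}b_j(\zeta)\big]^\kappa\le\epsilon^\kappa.
\end{equation}
Since $T_{\varphi(\lambda\cdot)}f(t)=\lambda^\alpha T_\varphi f(\lambda t)$, we have $\|T_\Theta f\|_Y\le C_\Theta\|T_\varphi f\|_Y$. So it suffices to bound $\|u\|_Y$ by $\|T_\Theta f\|_Y$.

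The function $g=T_mf(t)$ satisfies $\Phi(t\sL)g=g$ and $\psi(t\sL)g=u(t)$. Lemma \ref{peetre}(b) therefore gives, for almost every $t$,
\begin{equation}\label{key}
|u(t)|\le C\M_r\big[T_\Theta f(t)-T_\zeta f(t)\big],
\end{equation}
where $C$ \emph{does not depend on $m$, $\Theta$ or $\epsilon$}.

\medskip\noindent\textbf{Step 2:} We treat the non-endpoint cases. Let $\Lambda$ be given by Lemma \ref{extra}(b), and let $[W]_{A_{2/r}}\le2^{2/r}\Lambda$. By \eqref{key} and \eqref{U2},
\begin{equation}\label{rec}
\|u(t)\|_{2,W}^2\le C_0\|T_\Theta f(t)\|_{2,W}^2+C_0\sum_jb_j(\zeta)^2\|u(2^{-j}t)\|_{2,W}^2
\end{equation}
for all $t$ outside a null set which is independent of $W$. The constant $C_0$ is independent of $\epsilon$.

Let $C_Y\ge1$ be the constant in the quasi-triangle inequality of $Y$. Put
\[
\delta=(2\cdot16^{1/r}C_Y)^{-1},\qquad a_j=C_0\delta^{-2}b_j(\zeta)^2,
\]
and choose $\epsilon$ so that $C_0\delta^{-2}\epsilon^2\le1/2$. Then $a\in\ell^{\theta/2}$ and $\|a\|_1\le1/2$. Let $\omega\in\ell^{\theta/2}$ be given by Lemma \ref{neumann}, and set
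\[
U=R_\omega u,\qquad H=C_0^{1/2}R_\omega T_\Theta f.
\]
Replace $t$ by $2^{-i}t$ in \eqref{rec}, multiply by $\omega_i$ and sum over $i$. Since $\omega*a\le\omega$, we get
\begin{equation}\label{absorb}
\|U(t)\|_{2,W}^2\le\|H(t)\|_{2,W}^2+\delta^2\|U(t)\|_{2,W}^2.
\end{equation}
We have $|u|\le U$, and $\|H\|_Y\lesssim\|T_\Theta f\|_Y$ by \eqref{young}. It is thus enough to show $\|U\|_Y\lesssim\|H\|_Y$.

If $f\in\A$, then $\|U\|_Y<\infty$ by \eqref{young}. From \eqref{absorb} and Lemma \ref{extra}(b),
\[
\|U\|_Y\le16^{1/r}\|H+\delta U\|_Y\le16^{1/r}C_Y\|H\|_Y+\tfrac12\|U\|_Y,
\]
which gives the required bound.

If $f\in D(L^{\beta/2})$, then $\|u(t)\|_2\lesssim t^{\beta-\alpha}\|L^{\beta/2}f\|_2$. The second inequality in \eqref{small} gives $\sum_ja_j4^{j(\alpha-\beta)}\le1/2$, and hence $\sum_j\omega_j4^{j(\alpha-\beta)}\le2$. So $U(t)\in L^2$. For bounded $W$ we may therefore absorb the last term of \eqref{absorb}, and obtain
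\[
\|U(t)\|_{2,W}\le2\|H(t)\|_{2,W}.
\]
By \eqref{trunc} and monotone convergence, this holds for all $W$ with $[W]_{A_{2/r}}\le\Lambda$. Lemma \ref{extra}(b) now applies.

\medskip\noindent\textbf{Step 3:} We treat $\F^{\alpha,L}_{p,\infty,w}$. Let $U=\sup_t|u(t)|$ and $H=\sup_t|T_\Theta f(t)|$. By \eqref{key}, \eqref{U1} and \eqref{small},
\begin{equation}\label{supcase}
U\le C\M_rH+C\epsilon\,\M_r\M_rU,
\end{equation}
with $C$ independent of $\epsilon$. If $f\in\A$, we take $L^p_w$ quasi-norms and absorb the last term for small $\epsilon$.

If $f\in D(L^{\beta/2})$, put $k_N(t)=\min\{1,Nt^{\alpha-\beta}\}$ and $U_N=\sup_tk_N(t)|u(t)|$. Since
\[
k_N(t)\le(1+2^{j(\alpha-\beta)})k_N(2^{-j}t),
\]
the same three estimates give \eqref{supcase} for $U_N$, uniformly in $N$. By \eqref{K1}, $U_N\lesssim N\M(L^{\beta/2}f)\in L^2$. As in Step 2, for small $\epsilon$ we absorb in $L^2_W$ for bounded $W$, remove the boundedness by \eqref{trunc}, and apply Lemma \ref{extra}(a) with $p_0=2$. The result is $\|U_N\|_{p,w}\lesssim\|H\|_{p,w}$. Let $N\to\infty$.

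\medskip\noindent\textbf{Step 4:} We treat $\B^{\alpha,L}_{\infty,q,w}$. Take $\epsilon=1/2$, so that $|\Theta|\ge1/2$ on $[1/2,2]$. Since $\sigma>n/2$, \eqref{K2} and the Cauchy--Schwarz inequality show that $(\psi/\Theta)(t\sL)$ is bounded on $L^\infty$, uniformly in $t$. For $f\in D(L^{\beta/2})$ this gives $\|u(t)\|_\infty\lesssim\|T_\Theta f(t)\|_\infty$. For $f\in\A$, apply the same argument to the functions $\Theta_N$ of \eqref{GN}. For large $N$ the quotients $\psi/\Theta_N$ are bounded in $C^\sigma$, so $\|u\|_Y\lesssim\|T_{\Theta_N}f\|_Y$. Let $N\to\infty$.
\end{proof}

\begin{rem}
The Schwartz functions allowed in \cite[Theorem 3.6]{BBD} lie in $\HH^s_{\alpha,\theta}$ for all $s$ and $\theta$. So does $\xi^{2a}(1+\xi^2)^{-b}$ whenever $2a-2b<\alpha<2a$. Theorem \ref{main} also applies to $\xi^\alpha(1+\log^2\xi)^{-a}$ when $2a\theta>1$.
\end{rem}

\subsection{Lower estimates for Borel functions}
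When $q\ge1$, averaging in $t$ supplies the smoothness. When $1\le q\le2$, the summability is automatic as well, unless the square function has infinite norm for every $f\neq0$.

\begin{thm}\label{rough}
Let $w\in A_\infty$, $\alpha\in\R$ and $0<p<\infty$. Let $\varphi$ be a Borel function on $(0,\infty)$ such that $\xi^{-\alpha}\varphi(\xi)$ is bounded.
\begin{enumerate}[{\rm(a)}]
\item Let $1\le q\le2$. The estimate
\[
\|f\|_{\F^{\alpha,L}_{p,q,w}}\lesssim\Big\|\Big(\int_0^\infty\big[t^{-\alpha}|\varphi(t\sL)f|\big]^q\frac{dt}t\Big)^{1/q}\Big\|_{p,w},\qquad f\in D(L^{\alpha/2}),
\]
holds if and only if $\varphi$ is nonzero on a set of positive measure.
\item The same is true for $2<q<\infty$ if $\xi^{-\alpha}\varphi\in L^2(d\xi/\xi)$, and for $q=\infty$ if $\xi^{-\alpha}\varphi\in L^1(d\xi/\xi)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\phi(y)=e^{-\alpha y}\varphi(e^y)$ and $\Xi=\log\sL$. For $f\in D(L^{\alpha/2})$ let $g=L^{\alpha/2}f$ and
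\[
v(y)=T_\varphi f(e^y)=\phi(y+\Xi)g.
\]
This is a bounded measurable $L^2(X)$-valued function of $y$, and we fix a jointly measurable representative $v(x,y)$. If $\phi=0$ almost everywhere, Fubini's theorem applied to the spectral measure of $g$ gives $v=0$ almost everywhere, so the estimate fails. Assume from now on that $\phi\ne0$ in $L^\infty(\R)$.

\medskip\noindent\textbf{Step 1:} It suffices to find $k\in L^1(\R)$ with $0\ne k*\phi\in L^\theta(\R)$. Indeed, choose $\rho\in C_c^\infty(\R)$ with $\tilde\phi=\rho*k*\phi\ne0$. Since $\theta\ge1$, the function $\tilde\varphi(\xi)=\xi^\alpha\tilde\phi(\log\xi)$ belongs to $\HH^s_{\alpha,\theta}$ for every $s$. By the spectral theorem and Fubini's theorem,
\[
T_{\tilde\varphi}f(e^y)=(\rho*k*v)(y).
\]
Theorem \ref{main}, followed by Young's inequality in $L^q(dy)$ for each $x$, gives
\[
\|f\|_{\F^{\alpha,L}_{p,q,w}}\lesssim\|T_{\tilde\varphi}f\|_Y\le\|\rho*k\|_1\|T_\varphi f\|_Y.
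\]
In (b) we have $\phi\in L^\theta$, so $k$ can be taken from an approximate identity.

\medskip\noindent\textbf{Step 2:} We find $k$ in case (a), where $\theta=q$. If $\|T_\varphi f\|_Y=\infty$ for all $f\ne0$, there is nothing to prove. Otherwise fix one $f\ne0$ for which it is finite. Then $\Gamma(x)=\|v(x,\cdot)\|_{L^q(\R)}$ is finite almost everywhere. So the functions $h\in L^2(X)$ with $\int\Gamma|h|\,d\mu<\infty$ are dense in $L^2(X)$.

Let $\tau_0$ be a point in the support of the distribution $\hat\phi$. Since $e^{i\tau_0\Xi}g\ne0$, one of these functions $h$ satisfies $\langle e^{i\tau_0\Xi}g,h\rangle\ne0$. Let $\nu$ be the complex spectral measure of $-\Xi$ associated with $g$ and $h$. Then
\[
\phi*\nu(y)=\langle v(y),h\rangle,\qquad\hat\nu(\tau)=\int e^{-i\tau y}d\nu(y)=\langle e^{i\tau\Xi}g,h\rangle.
\]
By Minkowski's inequality $\phi*\nu\in L^q(\R)$. Also, $\hat\nu$ has no zeros on some open interval $I$ containing $\tau_0$. By the choice of $\tau_0$, there is $k$ with $\hat k\in C_c^\infty(I)$ and $k*\phi\ne0$. Wiener's lemma gives $k=\eta*\nu$ with $\eta\in L^1$. Hence $k*\phi=\eta*(\phi*\nu)\in L^q(\R)$, and Step 1 applies with this $k$ to all $f$.
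\end{proof}

\section{Sharpness of the conditions}

In this section $X=\R^n$, $L=-\Delta$ and $w\equiv1$, so that $\A$ is a classical space. Let $c_j\ge0$ with $c_j\to0$ as $|j|\to\infty$, and put
\begin{equation}\label{model}
\varphi(\xi)=\xi^\alpha\sum_jc_j\psi(2^{-j}\xi).
\end{equation}
For any $s,\vartheta>0$, this function belongs to $\HH^s_{\alpha,\vartheta}$ exactly when $(c_j)\in\ell^\vartheta$. The next result therefore shows that $\theta$ cannot be increased in any case of Theorem \ref{main}, however smooth $\varphi$ is.

\begin{prop}\label{sharp}
Let $\varphi$ be given by \eqref{model}. If $\|T_\varphi f\|_Y\lesssim\|f\|_{\A}$ whenever $\hat f\in C_c^\infty(\R^n\setminus\{0\})$, then $(c_j)\in\ell^\theta$.
\end{prop}

\begin{proof}
By the lifting property we may take $\alpha=0$. Since $\psi(1)=1$, there is $0<\delta<1/4$ with $\psi\ge1/2$ on $[1-\delta,(1+\delta)^2]$. Let $I_k=2^{-k}[1,1+\delta]$. Take $\eta$ with $0\le\hat\eta\in C_c^\infty(B(0,\delta))$ and $\eta(0)=1$, and put $f_j(x)=e^{i2^jx_1}\eta(x)$ for $j\ge0$. Fourier inversion gives
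\begin{equation}\label{test}
\operatorname{Re}\big(e^{-i2^jx_1}T_\varphi f_j(x,t)\big)\ge c_{j-k}/4,\qquad|x|\le1,\ t\in I_k,\ k\in\Z.
\end{equation}
The following five tests cover all the cases of \eqref{theta}.

(i) Taking $f=f_0$ gives $(c_j)\in\ell^q$.

(ii) Let $p<\infty$ and $f=\sum_{j=0}^{3N}\epsilon_jf_j$ with independent random signs. Then $\|f\|_{\A}\lesssim N^{1/q}$. Put $r=\min\{p,q\}$. For $|x|\le1$, $t\in I_k$ and $N\le k\le2N$, Khintchine's inequality and \eqref{test} give
\[
\big(\mathbb E|T_\varphi f(x,t)|^r\big)^{1/r}\gtrsim\Big(\sum_{|i|\le N}c_i^2\Big)^{1/2}.
\]
By Minkowski's inequality, the $Y$ quasi-norm of the left-hand side is at most $(\mathbb E\|T_\varphi f\|_Y^r)^{1/r}\lesssim N^{1/q}$. Hence $(c_j)\in\ell^2$.

(iii) In the Besov case with $p=\infty$, take the same $f$ with all $\epsilon_j=1$ and use \eqref{test} at $x=0$. This gives $(c_j)\in\ell^1$.

(iv) In the Besov case with $p<\infty$, take $f=\sum_{j=0}^{3N}2^{jn/p}f_0(2^j(\cdot-z_j))$. Again $\|f\|_{\A}\lesssim N^{1/q}$. If the points $z_j$ are far enough apart, rescaling \eqref{test} gives $\|T_\varphi f(t)\|_p^p\gtrsim\sum_{|i|\le N}c_i^p$ for $t\in I_k$ and $N\le k\le2N$. Hence $(c_j)\in\ell^p$.

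(v) In the Triebel--Lizorkin case with $q=\infty$, let $K=2^{2N+1}$. Take $f=\sum\epsilon_jf_j$, where $j$ runs over $K$ disjoint blocks $[k_l-N,k_l+N]$ of positive integers. Then $\|f\|_{\A}\lesssim1$. Since $c_j\to0$, we can space the blocks so that, at $t=2^{-k_l}$, the blocks other than the $l$-th contribute at most $1$ to $|T_\varphi f|$.

Fix $|x|\le1$. By \eqref{test}, the $l$-th block has a sign pattern for which its contribution at $(x,2^{-k_l})$ has modulus at least $\frac18\sum_{|i|\le N}c_i$. With probability at least $1-(1-1/K)^K\ge1/2$, some block receives its pattern. Integrating over the unit ball, we get
\[
\Big(\sum_{|i|\le N}c_i\Big)^p\lesssim1+\mathbb E\|T_\varphi f\|_Y^p\lesssim1.
\]
Hence $(c_j)\in\ell^1$.
\end{proof}

\begin{rem}\label{rem-sharp}
(a) Let $\alpha=0$ and $f=f_0(2^j\cdot)$, so that $\|f\|_{\A}\sim2^{-jn/p}$. For $t\in I_0$ we have $|T_\varphi f(0,t)|\ge c_j/4$. So the Peetre maximal function of $\varphi(t\sL)f$ is at least a fixed multiple of $c_j$ on the unit ball. The upper estimate for this maximal function therefore forces $c_j\lesssim2^{-jn/p}$.

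(b) Theorem \ref{rough}(a) fails for $q=\infty$. Take $\alpha=0$, $\varphi\equiv1$, $p<1$ and $f=\epsilon^{-n}\eta(\cdot/\epsilon)$. As $\epsilon\to0$, $\|T_\varphi f\|_Y=\|f\|_p$ tends to zero, while $\|\psi(\sL)f\|_p$ stays bounded below. We do not know whether Theorem \ref{rough}(a) holds for $q<1$ or for $2<q<\infty$.
\end{rem}

\section{Applications}

For $0<p\le1$, the space $\F^{0,L}_{p,2,w}$ is the weighted Hardy space $H^p_{L,w}$ \cite[Theorem 5.2]{BBD}.

\subsection{Imaginary powers}

\begin{cor}\label{imag}
Let $E\subset\R$ be a bounded set of positive Lebesgue measure. For all $0<p<\infty$ and $w\in A_\infty$,
\[
\|f\|_{\F^{0,L}_{p,2,w}}\sim\Big\|\Big(\int_E|L^{i\tau}f|^2d\tau\Big)^{1/2}\Big\|_{p,w},\qquad f\in L^2(X).
\]
\end{cor}

\begin{proof}
Let $\varphi(\xi)=\int_E\xi^{2i\tau}d\tau$. The function $y\mapsto\varphi(e^y)$ is nonzero, and it lies in $L^2(\R)$ together with all its derivatives. By the Sobolev embedding on intervals, $\varphi\in\HH^s_{0,2}$ for every $s$. Since $\varphi(t\sL)f=\int_Et^{2i\tau}L^{i\tau}f\,d\tau$, Plancherel's theorem in the variable $\log t$ gives
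\[
\int_0^\infty|\varphi(t\sL)f(x)|^2\frac{dt}t=\pi\int_E|L^{i\tau}f(x)|^2d\tau
\]
for almost every $x$. Apply Theorem \ref{main}(b).
\end{proof}

The function $\varphi$ in this proof is not even integrable against $d\xi/\xi$, since $\chi_E$ does not agree almost everywhere with a continuous function.

\subsection{Rough radial kernels}
For $L=-\Delta$ on $\R^n$, the space $\F^{0,L}_{p,2,w}$ is the classical weighted Hardy space $H^p_w(\R^n)$. The next corollary removes, for radial kernels, the smoothness and decay assumptions from the reverse Littlewood--Paley inequality of \cite{S}.

\begin{cor}
Let $K\in L^1(\R^n)$ be radial and nonzero, and let $K_t=t^{-n}K(\cdot/t)$. For all $0<p<\infty$ and $w\in A_\infty$,
\[
\|f\|_{H^p_w(\R^n)}\lesssim\Big\|\Big(\int_0^\infty|K_t*f|^2\frac{dt}t\Big)^{1/2}\Big\|_{p,w},\qquad f\in L^2(\R^n).
\]
\end{cor}

\begin{proof}
Write $\hat K(\xi)=\varphi(|\xi|)$. The function $\varphi$ is bounded, continuous and not identically zero, so Theorem \ref{rough}(a) applies with $\alpha=0$ and $q=2$.
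\end{proof}

\end{document}
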